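# Super-resolution radar at the optimal sparsity and separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $S$ off-grid delay–Doppler shifts from $L$ samples of the response to one Gaussian probe. Heckel, Morgenshtern and Soltanolkotabi proved that atomic norm minimization succeeds for separated targets with random signs when $S\lesssim L/\log^3L$. We prove that it succeeds, stably under noise, for arbitrary complex amplitudes when $S\lesssim L/\log L$. We also prove that this order is optimal for every separated support. The required separation constant is exactly the threshold for the problem in which all $L^2$ low Fourier coefficients of the scene are observed.

## 1. Results

### 1.1 The problem

Let $L=2N+1\ge3$, index $\mathbb C^L$ by $\{-N,\dots,N\}$, and let $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ with the wrap-around $\ell^\infty$ distance $d$. For $r=(\tau,\nu)\in\mathbb T^2$, the fractional time-frequency shift is the unitary matrix
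$$
[\pi(r)x]_p=\frac{e^{2\pi ip\nu}}L\sum_{k,l=-N}^N e^{-2\pi ik\tau}e^{2\pi i(p-l)k/L}x_l .
$$

A *scene* with $S\geq 1$ targets is a measure $\mu=\sum_{j=1}^Sb_j\delta_{r_j}$ with $b_j\in\mathbb C\setminus\{0\}$. Its support $T$ is *$h$-separated* if distinct points of $T$ are at distance at least $h$. The probe $x$ has independent real $\mathcal N(0,1/L)$ entries. Put $\Phi\sigma=\int\pi(r)x\,d\sigma(r)$ and consider
$$
\text{minimize }\|\sigma\|_{TV}\text{ over complex measures }\sigma\text{ with }|\Phi\sigma-y|\le\eta. \tag{$\mathrm P_\eta$}
$$
Here $|\cdot|$ is the Euclidean norm. In the notation of [1], the solutions of the atomic norm program $\mathrm{AN}(\mathbf y)$ are exactly the vectors $\int\mathbf a(r)\,d\sigma(r)$ with $\sigma$ a solution of $(\mathrm P_0)$.

### 1.2 Previous results

Heckel, Morgenshtern and Soltanolkotabi [1, Theorem 1] prove exact recovery with probability $1-\delta$ when $L\ge1024$, the support is $2.38/N$-separated, the signs of the $b_j$ are independent and uniform, and
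$$S\le cL/\log^3(L^6/\delta).$$
They conjecture that random signs are unnecessary. Heckel's survey [2] states the same bound and repeats the conjecture. The MIMO extension [3] also has random signs and three logarithms. To my knowledge, this is the best known guarantee for the off-grid problem.

More is known in three related settings.

* **On the coarse grid** $(L^{-1}\mathbb Z/\mathbb Z)^2$, Pfander and Rauhut [4] recover any fixed vector with $S\le cL/\log(L/\delta)$, using a random unimodular probe. Krahmer, Mendelson and Rauhut [5] recover all vectors with $S\le cL/\log^4L$ simultaneously. The counting in [4] uses that grid shifts form a group up to phases, which fractional shifts do not.
* **With independent measurements**, Poon, Keriven and Peyré [6] obtain off-grid recovery without random signs. The radar samples are not independent.
* **With all $L^2$ low Fourier coefficients observed**, Candès and Fernandez-Granda [7] require separation $2.38/N$. Valiulahi, Daei, Haddadi and Parvaresh [8] lower this to $1.68/N$ with a computer-assisted proof.

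### 1.3 New results

Let $\mathcal P_N$ be the trigonometric polynomials on $\mathbb T^2$ of degree at most $N$ in each variable. A *certificate* for a unimodular function $u$ on $T$ is a $P\in\mathcal P_N$ with $P=u$ on $T$ and $\|P\|_\infty\le1$.

Call $\Delta>0$ *admissible* if, for all large $N$, every unimodular function on every $\Delta/N$-separated set has a certificate. Let $\Delta_*$ be the infimum of the admissible numbers. By duality, it is the separation threshold for total variation minimization from all $L^2$ low Fourier coefficients.

**Theorem 1 (recovery).** For every $\Delta>\Delta_*$ there are $c,C>0$, depending only on $\Delta$, with the following property. Let $\mu$ be any scene with $\Delta/N$-separated support $T$, let $0<\delta<1$, and suppose
$$S\le c\,\frac{L}{\log(L/\delta)} .$$
Then, with probability at least $1-\delta$, $\mu$ is the unique solution of $(\mathrm P_0)$ for $y=\Phi\mu$.

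On the same event, for every $\eta\geq0$ and every $y$ with $|y-\Phi\mu|\le\eta$, every solution $\hat\mu$ of $(\mathrm P_\eta)$ satisfies
$$
\int\rho^2\,d|\hat\mu|+\max_j|\hat\mu(B_j)-b_j|\le C\eta\sqrt{S\log(L/\delta)}. \tag{1}
$$
Here $\rho(r)=\min\{1,N\,d(r,T)\}$ and $B_j=\{r:d(r,r_j)<\Delta/(2N)\}$.

**Theorem 2 (both hypotheses are sharp).**

(a) Let $\Delta>0$ and $L\ge L_0(\Delta)$. Fix any $\Delta/N$-separated support with $S\ge100L/\log L$ points and any nonzero magnitudes. Give the $b_j$ independent uniform signs $\pm1$, independent of $x$. Then, with probability at least $1-1/L$, $\mu$ does not solve $(\mathrm P_0)$ for $y=\Phi\mu$.

(b) Let $0<\Delta<\Delta_*$. There is an $S_0$ such that, for every large $N$, some $\Delta/N$-separated scene with $S_0$ targets fails to solve $(\mathrm P_0)$ for every probe $x$.

**Proposition 3.** $\Delta_*\le2$.

Thus Theorem 1 applies at $\Delta=2.38$ with absolute constants. It removes two of the three logarithms in [1] and proves the conjecture on signs. It improves the fine-grid result [1, Theorem 2] in the same way, since restricting $(\mathrm P_0)$ to a grid containing $T$ preserves uniqueness.

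The main proposition of [8] gives a certificate for all complex unimodular data on $1.68/N$-separated sets when $N\ge2000$. With that result, Theorem 1 applies to every $\Delta>1.68$. No proof below depends on [8].

As in [1], the scene is fixed before the probe is drawn. We do not determine the numerical value of $\Delta_*$.

### 1.4 Method

We build a dual vector by successive corrections, as in the Neumann series of [9, 4] and in Gross's golfing scheme [10]. Each correction is a Gaussian divergence (Skorokhod integral). This makes every graph in the moment expansion bridgeless (Section 4). An ear decomposition then bounds each graph with no group structure and no logarithmic loss (Section 3).

Separately, a Wiener-type argument turns the bare existence of certificates into localized, nondegenerate ones (Section 5).

Constants $c,C>0$ may change from line to line and depend only on $\Delta$. Inner products are linear in the first argument.

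## 2. Matrices and polynomials

For $L\times L$ matrices, let $\|A\|$ be the operator norm, and set
$$\langle A,B\rangle=L^{-1}\operatorname{tr}(B^*A),\qquad \|A\|_2^2=\langle A,A\rangle,\qquad \widetilde A(r)=\langle A,\pi(r)\rangle .$$
Let $(e_p)$ be the standard basis and $(f_k)$ the orthonormal Fourier basis. Then $\pi(r)=\sum_{p,k}e^{2\pi i(p\nu-k\tau)}E_{pk}$ with $E_{pk}=e_pe_p^*f_kf_k^*$, and the matrices $LE_{pk}$ form an orthonormal basis. Hence $A\mapsto\widetilde A$ is a bijection onto $\mathcal P_N$, and
$$
\|A\|_2=L\|\widetilde A\|_{L^2},\qquad A=L^2\!\int\widetilde A(r)\pi(r)\,dr,\qquad \|A\|\le L^2\|\widetilde A\|_{L^1}. \tag{2}
$$
The same expansion shows that the $\pi(r)$ with $r\in\Gamma=(L^{-1}\mathbb Z/\mathbb Z)^2$ form an orthonormal basis.

For $q\in\mathbb C^L$, put $Q_q(r)=\langle q,\pi(r)x\rangle$. This is $\widetilde A$ for $A=Lqx^*$, so
$$
L^2\|Q_q\|_{L^2}^2=\sum_{r\in\Gamma}|Q_q(r)|^2=L|q|^2|x|^2 . \tag{3}
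$$
For $x\ne0$, it follows that $\|y\|_x=\min\{\|\sigma\|_{TV}:\Phi\sigma=y\}$ is a norm on $\mathbb C^L$. Its dual norm is $q\mapsto\|Q_q\|_\infty$. Therefore
$$
\mu\text{ solves }(\mathrm P_0)\text{ for }y=\Phi\mu\iff\text{some }Q_q\text{ is a certificate for }(b_j/|b_j|)_j. \tag{4}
$$

If $T$ is $\Delta/N$-separated, we also have the standard sampling inequality
$$
\sum_{r\in T}|P(r)|^2\le CL^2\|P\|_{L^2}^2\qquad(P\in\mathcal P_N). \tag{5}
$$
To prove it, take disjoint squares of side $h=\min(\Delta,1)/N$ centered at the points of $T$. On each square, Sobolev's inequality gives $|P(r)|^2\le C\sum_{|\alpha|\le2}h^{2|\alpha|-2}\int|\partial^\alpha P|^2$. Sum over the squares and use $\|\partial^\alpha P\|_{L^2}\le(2\pi N)^{|\alpha|}\|P\|_{L^2}$.

## 3. An inequality for networks of traces

Call a family $(A_j)_{j=1}^s$ of $L\times L$ matrices *$K$-bounded* if
$$\|A_j\|\le K\ \text{ for all }j,\qquad \Big\|\sum_j\alpha_jA_j\Big\|_2\le K|\alpha|\ \text{ for all }\alpha\in\mathbb C^s.$$
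This property is preserved by transposition and by complex conjugation.

**Lemma 4.** Let $G$ be a finite connected multigraph with no bridge and with a distinguished vertex $*$. Loops are allowed. Give each edge an index in $\{1,\dots,s\}$.

For each vertex $v\ne*$, let $t_v$ be $L^{-1}$ times the trace of a product of matrices. Each half-edge at $v$ contributes exactly one factor: the member of a $1$-bounded family selected by the index of its edge. The families may differ between half-edges. All other factors are fixed contractions. Then
$$\Big|\sum_{\text{indices}}\ \prod_{v\ne*}t_v\Big|\le s^{|E(G)|-|V(G)|+1}.$$

Bridges play a related role in the graph sum bounds of Mingo and Speicher [11]. The ear decomposition below is that of Robbins [12].

*Proof.* A *chain* is a matrix-valued function of several indices that is a product of rectangular contractions, where each factor depends on at most one index and each index occurs in at most one factor. By inserting identity factors, we may assume each index occurs in exactly one. Transposes of chains are chains, and so are products of chains in disjoint sets of indices. We need two facts.

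**(i)** Give the half-edges at $v$ independent indices, and choose two of them, $i$ and $j$. Then the $s\times s$ matrix $(t_v)_{ij}$ is a chain in the remaining indices.

Indeed, by cyclicity, $t_v=L^{-1}\operatorname{tr}(A_iMB_jM')=\langle MB_jM',A_i^*\rangle$. So this matrix is the composition of three kinds of maps:

* the map $\alpha\mapsto\sum_j\alpha_jB_j$;
* left multiplications by the factors of $M$ and right multiplications by the factors of $M'$;
* the adjoint of $\alpha\mapsto\sum_i\alpha_iA_i^*$.

Each is a contraction when matrices carry the norm $\|\cdot\|_2$.

**(ii)** Let $X$ be a scalar chain with $i,j$ among its indices. Let $Z$ be an $s\times s$ chain whose indices do not occur in $X$. Then $s^{-1}\sum_{i,j}Z_{ij}X$ is a chain.

After transposing $Z$ if necessary, write $X=X_1A(i)X_2B(j)X_3$. Then
$$
\sum_{i,j}Z_{ij}X=X_1\begin{bmatrix}A(1)&\cdots&A(s)\end{bmatrix}(Z\otimes I)(I_s\otimes X_2)\begin{bmatrix}B(1)\\ \vdots\\ B(s)\end{bmatrix}X_3 .
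$$
The block row and the block column each have norm at most $\sqrt s$. This proves (ii).

Now let $H$ be a connected subgraph containing $*$. Define
$$X_H=s^{-(|E(H)|-|V(H)|+1)}\sum_{\text{indices of }E(H)}\ \prod_{v\in V(H)\setminus\{*\}}t_v .$$
Regard it as a function of independent indices on those half-edges at $V(H)$ that do not belong to edges of $H$. For $H=\{*\}$ with no edges, $X_H=1$ is a chain.

Suppose $X_H$ is a chain and $H\ne G$. Choose an edge outside $H$ with an endpoint in $H$. It is not a bridge, so it lies on a cycle. Follow that cycle until it first returns to $H$. This gives an *ear*: $m+1$ new edges through $m\ge0$ distinct new vertices, with both ends in $H$.

Let $Z$ be the product, along the ear, of the matrices given by (i), with $Z=I_s$ if $m=0$. Adding the ear increases $|E(H)|-|V(H)|$ by one and replaces $X_H$ by $s^{-1}\sum_{i,j}Z_{ij}X_H$. By (ii), this is a chain.

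Repeating, we find that $X_G$ is a scalar chain with no indices. Hence $|X_G|\le1$. ∎

## 4. A Gaussian correction scheme

Write $x=g/\sqrt L$, with $g$ standard Gaussian. On polynomials in $g$, define the operators
$$D_b=g_b-\partial_b,\qquad \mathcal H(M)=\frac1L\sum_{a,b}M_{ab}\,D_b\,g_a ,$$
where $g_a$ acts by multiplication. Let $Df=(D_bf)_b$. Since $g_aD_b=D_bg_a+\mathbf 1_{a=b}$, all deterministic matrices $A,W$ satisfy
$$
\big\langle L^{-1/2}A\,Df,\;Wx\big\rangle=\langle A,W\rangle f+\mathcal H(W^*A)f. \tag{6}
$$

Let $K\ge1$. Fix $K$-bounded families $(U_j)_{j\le s}$ and $(V_j)_{j\le s}$, and a matrix $Y$ with
$$\|Y\|\le Ks,\qquad\|Y\|_2\le K\sqrt s. \tag{7}$$
Define polynomials in $g$, conjugate-linear in $W$, by
$$F_1(W)=\mathcal H(W^*Y)1,\qquad F_{k+1}(W)=-\sum_{j=1}^s\mathcal H(W^*V_j)F_k(U_j).$$
For $m\geq1$, set
$$q=L^{-1/2}\Big(Yg-\sum_{k=1}^{m-1}\sum_{j=1}^sV_j\,DF_k(U_j)\Big).$$
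By (6), for every $W$,
$$
\langle q,Wx\rangle=\langle Y,W\rangle+\sum_{k=1}^{m-1}\Big(F_k(W)-\sum_{j}F_k(U_j)\langle V_j,W\rangle\Big)+F_m(W). \tag{8}
$$

**Proposition 5.** Let $\|W\|\le1$, let $p\geq2$ be even, and suppose $n=pk\le L/s$. Then
$$\mathbb E|F_k(W)|^p\le\big(3K^2\sqrt{ns/L}\big)^n .$$

*Proof.* Put $Y_j=Y/s$ for $j=1,\dots,s$. By (7), this family is $K$-bounded. Up to sign,
$$
F_k(W)=\sum_{j_1,\dots,j_k}\mathcal H(W^*V_{j_1})\,\mathcal H(U_{j_1}^*V_{j_2})\cdots\mathcal H(U_{j_{k-1}}^*Y_{j_k})\,1. \tag{9}
$$
For $k=1$, the only factor is $\mathcal H(W^*Y_{j_1})$. The conjugate of (9) has the same form with conjugated matrices. Thus $|F_k(W)|^p$ is a product of $p$ such expressions, which we call *copies*. Together they contain $n$ factors $\mathcal H$.

**Step 1: pairings.** Let $w_1,\dots,w_p$ be words in the letters $g_a$ and $D_b$. Call a pairing of all their letters *allowed* if no pair lies inside one word with a $D$ as its left letter. We claim that $\mathbb E\prod_i(w_i1)$ is the number of allowed pairings in which paired letters have equal subscripts.

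Gaussian integration by parts gives
$$\mathbb E[(g_af)h]=\mathbb E[\partial_a(fh)],\qquad \mathbb E[(D_af)h]=\mathbb E[f\,\partial_ah].$$
Also $[\partial_a,g_b]=[\partial_a,D_b]=\mathbf 1_{a=b}$. So $\partial_a(w1)$ is the sum over all ways of deleting one letter with subscript $a$ from $w$.

Apply these formulas to the first letter of the first nonempty word. A letter $g$ is paired with any other letter, and a letter $D$ is paired with any letter of another word. The claim follows by induction on the number of letters.

Each factor $\mathcal H$ has two letters, so a pairing arranges the $n$ factors into cycles. Let $\gamma$ be the number of cycles. In an allowed pairing, the two letters $D_bg_a$ of one factor are not paired with each other. Hence $\gamma\le n/2$.

Summing over the subscripts gives $L^{\gamma-n}$ times one normalized trace per cycle. That trace contains, for each factor $\mathcal H(M)$ of the cycle, either $M$ or $M^T$.

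**Step 2: the graph is bridgeless.** Fix an allowed pairing. Form a multigraph $G$ whose vertices are the $\gamma$ cycles and one more vertex $*$. In each copy, the index $j_i$ with $i<k$ gives an edge joining the cycles that contain the $i$th and $(i+1)$st factors. The index $j_k$ gives an edge from the cycle of the last factor to $*$.

The $n$ edges are thereby partitioned into $p$ trails, one per copy, all ending at $*$. In particular, $G$ is connected.

Suppose an edge $e$ is a bridge. Let $G'$ be the component of $G-e$ not containing $*$. Every trail that meets $G'$ must use $e$, so exactly one trail meets $G'$. It uses $e$ only once and ends at $*$, so it starts in $G'$.

The first letter of the corresponding word is a $D$. Its partner lies in the same cycle, hence in $G'$, hence in the same word. Such a pair is not allowed. So $G$ has no bridge.

**Step 3: counting.** Divide each of the $2n$ matrices by $K$ and apply Lemma 4. The contribution of the pairing is at most
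$$K^{2n}(s/L)^{n-\gamma}\le K^{2n}n^{\gamma-n}(ns/L)^{n/2}.$$
Here we used $ns\le L$ and $\gamma\le n/2$.

Let $g'$ be a standard Gaussian vector in $\mathbb R^n$. By Wick's formula, the sum of $n^\gamma$ over all pairings, allowed or not, is
$$\mathbb E|g'|^{2n}=n(n+2)\cdots(3n-2)\le(3n)^n .$$
The proposition follows. ∎

## 5. Deterministic certificates

Let $\mathcal B_a$ be the bounded continuous functions on $\mathbb R^2$ with spectrum in $[-a,a]^2$, where frequency $\xi$ corresponds to $e^{2\pi i\xi\cdot w}$. Distances to sets and separation in $\mathbb R^2$ refer to the $\ell^\infty$ norm. We use the following standard facts.

* Bernstein's inequality $\|\partial_iF\|_\infty\le2\pi a\|F\|_\infty$ holds in $\mathcal B_a$. So a bounded sequence in $\mathcal B_a$ has a subsequence converging locally uniformly to an element of $\mathcal B_a$.
* We have $\mathcal B_a\mathcal B_b\subset\mathcal B_{a+b}$.
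* The $N\mathbb Z^2$-periodic elements of $\mathcal B_1$ are the functions $P(\cdot/N)$ with $P\in\mathcal P_N$.

We also use *periodization*. Suppose $F\in\mathcal B_a$ satisfies $F=u$ on $\Lambda$ and $|F|\le M$, where $\Lambda$, $u$ and the function $M$ are $N\mathbb Z^2$-periodic. Average the translates of $F$ over growing boxes in $N\mathbb Z^2$. Any limit point is periodic and has the same properties.

**Lemma 6.** The following are equivalent.

1. $\Delta$ is admissible.
2. Every unimodular function on a finite $\Delta$-separated set $\Lambda\subset\mathbb R^2$ extends to some $F\in\mathcal B_1$ with $\|F\|_\infty\le1$.
3. Statement 2 holds for all $\Delta$-separated sets.

*Proof.* Assume 1, and let $\Lambda$ be finite. For large $N$, the set $\Lambda/N$ is $\Delta/N$-separated in $\mathbb T^2$ and has a certificate $P_N$. A limit point of $P_N(\cdot/N)$ proves 2. Exhausting an infinite set by finite sets shows that 2 implies 3. Finally, for $N\ge\Delta$, apply 3 to $N(T+\mathbb Z^2)$ and periodize to obtain 1. ∎

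**Proof of Theorem 2(b).** Since $\Delta$ is not admissible, statement 2 fails for some finite $\Lambda$ and some $u$. If $u$ had a certificate on $\Lambda/N$ for infinitely many $N$, the limit argument above would give an extension. So for all large $N$ there is no certificate. By (4), the scene $\sum_\lambda u(\lambda)\delta_{\lambda/N}$ is not a solution for any $x\neq0$. For $x=0$ the only solution is $0$. ∎

Let $T$ have $S$ points and put $s=3S$. Let $\ell_1,\dots,\ell_s$ be the functionals
$$P\mapsto P(r),\qquad P\mapsto N^{-1}\partial_1P(r),\qquad P\mapsto N^{-1}\partial_2P(r)\qquad(r\in T).$$

**Proposition 7.** Let $\Delta>\Delta_*$ and $N\ge\Delta$. Let $T$ be $\Delta/N$-separated and let $u$ be unimodular on $T$. There are $P_0,P_1,\dots,P_s\in\mathcal P_N$ such that:

(a) for $1\le i,j\le s$, we have $\ell_i(P_j)=\mathbf 1_{i=j}$ and $\|P_j\|_{L^1}\le C/L^2$, and $\sum_{j=1}^s|P_j|\le C$ everywhere;

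(b) $P_0=u$ on $T$, $\ |P_0|\le1-c\rho^2$, and $\|P_0\|_{L^1}\le CS/L^2$.

*Proof.* Work in the variable $w=Nr$. Put $\Lambda=N(T+\mathbb Z^2)$ and extend $u$ periodically, so that $\rho=\min\{1,\operatorname{dist}(\cdot,\Lambda)\}$.

Choose an admissible $\Delta'<\Delta$, and set $a=\Delta'/\Delta$ and $\theta=(1-a)/2$. By Lemma 6 and rescaling,
$$\text{every unimodular }v\text{ on }\Lambda\text{ extends to some }F_v\in\mathcal B_a\text{ with }\|F_v\|_\infty\le1. \tag{10}$$
Fix an even nonnegative Schwartz function $\varphi\in\mathcal B_\theta$ with $\varphi(0)=1$. Let $\varphi_t(w)=t^2\varphi(tw)/\int\varphi$. This is a probability density in $\mathcal B_{t\theta}$.

**Step 1: interpolating values and gradients.** For $\lambda\in\Lambda$, let $v$ equal $1$ at $\lambda$ and $-1$ on the rest of $\Lambda$. Then $H_\lambda=(1+\operatorname{Re}F_v)/2$ takes values in $[0,1]$, equals $1$ at $\lambda$, and vanishes on the rest of $\Lambda$. Every point of $\Lambda$ is an extremum, so $\nabla H_\lambda=0$ on $\Lambda$. Choose these functions compatibly with translation by $N\mathbb Z^2$.

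Define
$$H_{\lambda,0}(w)=H_\lambda(w)\varphi(w-\lambda),\qquad H_{\lambda,i}(w)=(w_i-\lambda_i)H_{\lambda,0}(w)\quad(i=1,2).$$
These real functions lie in $\mathcal B_1$ and are dual to the values and first derivatives on $\Lambda$. They and their derivatives up to order two are bounded by $C(1+|w-\lambda|)^{-3}$. Summing over each coset of $N\mathbb Z^2$ proves (a).

For a function $E$ with bounded values and gradients on $\Lambda$, put
$$JE=\sum_\lambda\big(E(\lambda)H_{\lambda,0}+\partial_1E(\lambda)H_{\lambda,1}+\partial_2E(\lambda)H_{\lambda,2}\big)\in\mathcal B_1 .$$
Then $E-JE$ vanishes with its gradient on $\Lambda$, and
$$\|JE\|_{C^2}\le C\sup_{\Lambda}(|E|+|\nabla E|). \tag{11}$$

**Step 2: a band-limited weight.** We construct a real $R\in\mathcal B_M$, with $M=M(\Delta)$, such that $R=0$ on $\Lambda$ and $c\rho^2\le R\le C$.

Take a smooth bump $\zeta$ supported in $\{|w|<\Delta/3\}$, with $\zeta(0)=1$ and $0\le\zeta\le1-c\min(1,|w|^2)$. The function $R_0=1-\sum_\lambda\zeta(\cdot-\lambda)$ vanishes on $\Lambda$ and satisfies $R_0\ge c\rho^2$ and $\|R_0\|_{C^3}\le C$.

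For $t\geq1$, the function $E=R_0-R_0*\varphi_t$ has $C^2$ norm at most $C/t$. Put $R=R_0*\varphi_t+JE$. By (11) and Taylor's formula,
$$|R-R_0|=|JE-E|\le C\rho^2/t .$$
Fix $t=t(\Delta)$ large enough.

**Step 3: nondegeneracy.** Call a bounded function $m\ge0$ an *envelope* if some $F\in\mathcal B_{a+\theta}$ satisfies $|F|\le m$ everywhere and $F=um$ on $\Lambda$. Envelopes form a convex cone. By compactness, this cone is closed under uniformly bounded pointwise limits of sequences.

If $f\in\mathcal B_\theta$, then $|f|$ is an envelope: choose a unimodular $v$ with $vf=u|f|$ on $\Lambda$, and take $F=fF_v$ from (10). This applies to all translates of $f$. Taking limits of Riemann sums, we get
$$\psi*|f|\text{ is an envelope for Schwartz }f\in\mathcal B_\theta\text{ and bounded continuous }\psi\ge0. \tag{12}$$

Although $f$ has small spectrum, $|f|$ can contain any frequency. Precisely, for each $\xi$ there is a Schwartz $f\in\mathcal B_\theta$ with $\widehat{|f|}(\xi)\ne0$. For $\xi=0$ take $f=\varphi$. Otherwise take
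$$f(w)=(1+e^{2\pi i\xi\cdot w/n})\varphi_t(w),$$
with $n$ a large integer and then $t$ small. Then $\widehat{|f|}(\xi)$ equals the $n$th Fourier coefficient of $\vartheta\mapsto|1+e^{i\vartheta}|$, which is $\frac{4(-1)^{n+1}}{\pi(4n^2-1)}\neq0$.

Each $\widehat{|f|}$ is smooth, because $|f|$ decays rapidly. By compactness, there are finitely many such $f_i$ for which $\Psi=\sum_i\big|\widehat{|f_i|}\big|^2$ is positive near $[-M,M]^2$. Let $\omega$ be a smooth cutoff, compactly supported in $\{\Psi>0\}$ and equal to $1$ near that square. Define Schwartz functions $\kappa_i$ by
$$\widehat{\kappa_i}=\omega\,\overline{\widehat{|f_i|}}\,/\,\Psi .$$
The $f_i$ and $\kappa_i$ depend only on $\Delta$, and $R=\sum_iR*\kappa_i*|f_i|$.

Taking real parts gives $R=\sum_i\psi_i*|f_i|$, with $\psi_i$ real and continuous and $|\psi_i|\le C$. By (12),
$$\sum_i(C-\psi_i)*|f_i|=C'-R,\qquad C'=C\sum_i\|f_i\|_{L^1},$$
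is an envelope. Dividing by $C'$ and periodizing, we obtain a periodic $F\in\mathcal B_{a+\theta}$ with $F=u$ on $\Lambda$ and $|F|\le1-c\rho^2$.

**Step 4: localization.** Let $\Omega_h=\{w:\operatorname{dist}(w,\Lambda)\le h\}$. For $0<t\le1$, put $\chi=\mathbf 1_{\Omega_{1+t^{-2}}}*\varphi_t$. This function is periodic, lies in $\mathcal B_{t\theta}$, and takes values in $[0,1]$. Its first and second derivatives are $O(t)$, and $1-\chi\le Ct$ on $\Omega_1$.

Hence $E=(1-\chi)F$ has $C^2$ norm at most $Ct$ on $\Omega_1$. Set $F_0=\chi F+JE$, a periodic element of $\mathcal B_1$. By (11) and Taylor's formula,
$$|F_0-F|=|JE-E|\le Ct\rho^2\ \text{ on }\Omega_1,\qquad |F_0|\le1-c+Ct\ \text{ off }\Omega_1 .$$
Fix $t=t(\Delta)$ small. Then $F_0=u$ on $\Lambda$ and $|F_0|\le1-c\rho^2/2$. The integrals of $\chi$ and $|JE|$ over one period cell are at most $CS$. So $P_0(r)=F_0(Nr)$ satisfies (b). ∎

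## 6. Proof of Theorem 1

If $c$ is small, the sparsity hypothesis forces $N\ge\Delta$. Apply Proposition 7 with $u(r_j)=b_j/|b_j|$.

**The matrix families.** Let $U_1,\dots,U_s$ be the matrices $\pi(r)$, $N^{-1}\partial_1\pi(r)$ and $N^{-1}\partial_2\pi(r)$ for $r\in T$, ordered so that $\ell_i(\widetilde A)=\langle A,U_i\rangle$. Their operator norms are at most $2\pi$. Applying (5) to $\widetilde A$ and its derivatives, and using (2), gives
$$\sum_i|\langle A,U_i\rangle|^2\le C\|A\|_2^2 .$$
By duality, $(U_i)$ is $C$-bounded.

For $0\le j\le s$, define $V_j$ by $\widetilde V_j=P_j$. For $j\geq1$, (2) gives $\|V_j\|\le C$. By Cauchy–Schwarz and Proposition 7(a),
$$\Big\|\sum_{j\ge1}\alpha_jV_j\Big\|_2^2=L^2\int\Big|\sum_{j\geq1}\alpha_jP_j\Big|^2\le CL^2\sum_{j\geq1}|\alpha_j|^2\|P_j\|_{L^1}\le C|\alpha|^2 .$$
Also $\|V_0\|\le CS$ and $\|V_0\|_2^2\le CS$. So Section 4 applies, with $K=K(\Delta)$, to each choice $Y=V_j$ with $0\le j\le s$.

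**Approximate interpolation.** Put
$$m=\lceil C_1\log(L/\delta)\rceil,\qquad\varepsilon=3eK^2\sqrt{3ms/L},$$
with $C_1=C_1(\Delta)$ large. By choosing $c$ after $C_1$, we can make $\varepsilon$ smaller than any prescribed constant depending on $\Delta$. In particular, $\varepsilon\le1/2$ and $3ms\le L$.

Fix $Y=V_j$ and write $F_k(r)=F_k(\pi(r))$. Then $F_k\in\mathcal P_N$ and $F_k(U_i)=\ell_i(F_k)$. For $1\leq k\le m$, choose an even $p$ with $m\le pk\le3m$. Proposition 5 and Markov's inequality give
$$\mathbb P\big(|F_k(r)|>\varepsilon^k\big)\le e^{-m}.$$

By Bernstein's inequality, there is a grid of $CL^2$ points on which every $P\in\mathcal P_N$ attains at least half its supremum. Take a union bound over this grid, over $k\le m$ and over $0\le j\le s$. Outside an event of probability $CL^4e^{-m}\le\delta/2$,
$$\|F_k\|_\infty\le2\varepsilon^k\qquad\text{for all these }k\text{ and }j.$$
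Also $\mathbb P(|x|<1/2)\le e^{-L/4}\le\delta/2$. From now on, exclude both events.

Let $\mathcal Q=\{Q_q:q\in\mathbb C^L\}$, a linear space. By (8), it contains
$$R_j=P_j+\sum_{k=1}^{m-1}\Big(F_k-\sum_{i=1}^s\ell_i(F_k)P_i\Big)+F_m .$$
Each bracket is annihilated by every $\ell_i$. By Bernstein's inequality and Proposition 7(a), the $k$th bracket has supremum at most $C\varepsilon^k$. Therefore
$$\|R_j-P_j\|_\infty\le C\varepsilon,\qquad|\ell_i(R_j-P_j)|\le C\varepsilon^m .$$

**Exact interpolation.** For large $C_1$ we have $Cs\varepsilon^m\le\varepsilon\le1/2$. So the matrix $(\ell_i(R_j))_{1\le i,j\le s}$ is within $1/2$ of the identity as an operator on $\ell^\infty$.

We can therefore cancel the remaining interpolation errors of each $R_j$ by adding a combination of $R_1,\dots,R_s$ with coefficients $O(\varepsilon^m)$. This changes $R_j$ by at most $Cs\varepsilon^m\le C\varepsilon$ in supremum norm. We obtain $Q_j=Q_{q_j}\in\mathcal Q$, for $0\le j\le s$, with
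$$\ell_i(Q_j)=\ell_i(P_j)\ \text{ for all }i,\qquad\|Q_j-P_j\|_\infty\le C\varepsilon .$$
By (3),
$$|q_j|^2\le4L\|Q_j\|_{L^2}^2\le CL(\varepsilon^2+S/L^2)\le CS\log(L/\delta). \tag{13}$$

The difference $Q_0-P_0$ vanishes with its gradient on $T$. Bernstein's inequality and Taylor's formula give $|Q_0-P_0|\le C\varepsilon\rho^2$. For small $\varepsilon$, it follows that
$$Q_0=u\ \text{ on }T,\qquad|Q_0|\le1-c\rho^2 .$$

**Recovery and stability.** This last step is the usual certificate argument; compare [13]. Since $\mu$ is feasible, $\|\hat\mu\|_{TV}\le\|\mu\|_{TV}$. Also $|\Phi(\hat\mu-\mu)|\le2\eta$. Therefore
$$\|\mu\|_{TV}-2\eta|q_0|\le\operatorname{Re}\int\overline{Q_0}\,d\hat\mu\le\|\mu\|_{TV}-c\int\rho^2\,d|\hat\mu| .$$
With (13), this bounds the first term of (1).

Now let $\ell_i$ be evaluation at $r_j$. The polynomial $Q_i$ is bounded by $C$, agrees with $\mathbf 1_{B_j}$ on $T$, and has zero gradient on $T$. Hence $|Q_i-\mathbf 1_{B_j}|\le C\rho^2$. Since $\int\overline{Q_i}\,d\mu=b_j$,
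$$|\hat\mu(B_j)-b_j|\le2\eta|q_i|+C\int\rho^2\,d|\hat\mu| .$$
This proves (1). For $\eta=0$, (1) says that $\hat\mu$ is supported on $T$ with masses $b_j$, so $\hat\mu=\mu$. ∎

## 7. Proof of Theorem 2(a)

By (4), being a solution depends only on the signs, and it passes to subscenes. So we may assume $S=\lceil100L/\log L\rceil$ and take the $b_j$ independent $\mathcal N(0,1)$. We will show that $y=\Phi\mu$ typically has $\|y\|_x<\|b\|_1$.

**Fixing the probe.** For a unitary matrix $M$ and $0<t<1$, the Hanson–Wright inequality [14] gives
$$\mathbb P\big(|x^TMx-L^{-1}\operatorname{tr}M|>t\big)\le4e^{-cLt^2}.$$
So, with probability at least $1-1/(2L)$,
$$|\langle\pi(r)x,\pi(r')x\rangle-\langle\pi(r),\pi(r')\rangle|\le C\sqrt{\log L/L}\qquad(r,r'\in\Gamma\cup T).$$
Fix such an $x$. For large $L$ we have $|x|^2\geq1/2$. Rescale so that $|x|=1$, which does not affect (4).

Regard $\mathbb C^L$ as a real space with inner product $(\cdot,\cdot)=\operatorname{Re}\langle\cdot,\cdot\rangle$. Let $v_1,\dots,v_{2L^2}$ list the unit vectors $\pi(r)x$ and $\sqrt{-1}\,\pi(r)x$ for $r\in\Gamma$. Then $\|v_i\|_x\le1$, and
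$$|(v_i,v_l)|\le\beta:=C\sqrt{\log L/L}\qquad(i\ne l).$$
By (3), every $z$ satisfies $z=L^{-1}\sum_i(z,v_i)v_i$. By Cauchy–Schwarz,
$$\|z\|_x\le\sqrt{2L}\,|z| . \tag{14}$$

Let $\Sigma$ be the real covariance matrix of $y$. Then $\operatorname{tr}\Sigma=S$, and by (5),
$$\operatorname{tr}\Sigma^2\le\sum_{r,r'\in T}|\langle\pi(r)x,\pi(r')x\rangle|^2\le CS+CS^2\frac{\log L}L\le CS .$$
Put $X_i=(y,v_i)$ and $\sigma_i^2=\mathbb EX_i^2$. The tight frame identity gives
$$\sum_i\sigma_i^2=LS,\qquad\sum_{i,l}(\mathbb EX_iX_l)^2=L^2\operatorname{tr}\Sigma^2\le CL^2S. \tag{15}$$

**A cheaper representation of $y$.** Let $Z\sim\mathcal N(0,1)$ and define
$$\lambda=\sqrt{\tfrac12\log L},\qquad a=\mathbb E\big[Z^2\mathbf 1_{|Z|\ge\lambda}\big],\qquad h(t)=\frac{t\,\mathbf 1_{|t|\ge\lambda}}a,\qquad f(t)=t-h(t).$$
For large $L$, we have $a\ge\lambda\sqrt{2/\pi}\,e^{-\lambda^2/2}\ge L^{-1/4}$. Moreover,
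$$\mathbb E|h(Z)|\le1/\lambda,\qquad\mathbb Ef(Z)=\mathbb E[Zf(Z)]=0,\qquad\mathbb Ef(Z)^2\le1/a .$$
So the Hermite expansion of $f$ has no terms of degree $0$ or $1$. Consequently, jointly Gaussian standard variables $Z,Z'$ satisfy
$$|\mathbb Ef(Z)f(Z')|\le(\mathbb EZZ')^2/a. \tag{16}$$

Let $\sigma=\sqrt{S/L}/\lambda$ and $I=\{i:\sigma_i>\sigma\}$. Decompose
$$y=\frac1L\sum_{i\notin I}X_iv_i+\frac1L\sum_{i\in I}\sigma_ih(X_i/\sigma_i)v_i+z,\qquad z=\frac1L\sum_{i\in I}\sigma_if(X_i/\sigma_i)v_i .$$
The expected $\|\cdot\|_x$ norm of the first sum is at most $2L\sigma=2\sqrt{LS}/\lambda$. That of the second is at most $\sum_i\sigma_i/(L\lambda)\le\sqrt{2LS}/\lambda$. Since $L/\log L\le S/100$, these two bounds total at most $0.483\,S$.

By (15) and (16),
$$\mathbb E|z|^2\le\frac1{aL^2}\Big(LS+\frac{\beta}{\sigma^2}\,CL^2S\Big)\le CL^{3/4}\log^{3/2}L .$$
By (14), $\mathbb E\|z\|_x\le CL^{7/8}\log^{3/4}L=o(S)$. Hence $\mathbb E\|y\|_x\le S/2$ for large $L$.

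On the other hand, $\mathbb E\|b\|_1=\sqrt{2/\pi}\,S>0.79\,S$. The function $b\mapsto\|b\|_1-\|y\|_x$ is $2\sqrt S$-Lipschitz and has mean at least $0.29\,S$. By Gaussian concentration, it is positive except with probability $e^{-S/100}\le1/(2L)$. ∎

When $\Delta$ is admissible, a deterministic certificate shows that the vector $\mathbf z$ of [1] has atomic norm $\|b\|_1$. So in Theorem 2(a), $\mathbf z$ also fails to solve $\mathrm{AN}(\mathbf y)$.

## 8. Proof of Proposition 3

By Lemma 6 and rescaling, it suffices to take unimodular data $u$ on a finite $4$-separated set $\Lambda\subset\mathbb R^2$ and extend it to some $Q\in\mathcal B_{1/2}$ with $|Q|\le1$. We use the interpolation ansatz of [7], with a kernel for which the estimates can be checked by hand.

**The kernel.** Let
$$k(t)=\frac{3\pi}4\int_{-1/2}^{1/2}\cos^3(\pi\xi)e^{2\pi it\xi}d\xi=A(t)\cos\pi t=\prod_{n\ge2}\Big(1-\frac{t^2}{(n+\frac12)^2}\Big),$$
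where $A(t)=9/((4t^2-1)(4t^2-9))$. Put $\kappa=-k''(0)=\pi^2-80/9\in(0.98,1)$.

The product formula shows that $k^{(4)}(0)\le3\kappa^2$. It also shows that $k$ decreases on $[0,2.5]$, with $0\le k(t)\le e^{-0.49t^2}$ there. Since $k$ is the characteristic function of a symmetric distribution, these moment bounds give
$$|k^{(j)}|\le p_j,\qquad (p_0,p_1,p_2,p_3)=(1,1,1,2),$$
$$|k'(t)|\le|t|,\qquad 1-k(t)\le t^2/2,\qquad|k'(t)+\kappa t|\le|t|^3/2. \tag{17}$$

For $t>3/2$, let $X$ be a sum of four independent exponential variables with rates $t\pm\frac12$ and $t\pm\frac32$. Then $A(t+h)/A(t)=\mathbb Ee^{-hX}$, so
$$|k^{(j)}(t)|\le A(t)\,|\mathbb E(i\pi-X)^j| .$$
For $t\ge2.5$ we have $\mathbb EX\le25/12$, and hence $|k'(t)|\le4A(t)$. For $t\ge3.4$ we have $\mathbb EX^2\le2.28$ and $\mathbb EX^4\le12.2$, so $\mathbb E(\pi^2+X^2)^2\le3.53^4$. By Jensen's inequality,
$$|k^{(j)}(t)|\le3.53^jA(t)\qquad(t\ge3.4,\ j\le3).$$

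**Sums over neighbors.** Let $G(w)=k(w_1)k(w_2)$, and suppose $0\in\Lambda$. Tile each quadrant by half-open squares of side $4$. Each square contains at most one point of $\Lambda$, and the four central squares contain no point other than $0$.

Let $h\in\{0,0.6\}$. Since $t^4A(t)$ decreases for $t>3/2$,
$$\sum_{n\ge1}A(4n-h)\le A(4-h)\frac{\pi^4}{90}\le t_h,\qquad t_0=0.00282,\quad t_{0.6}=0.0058 .$$
Hence, for $\|w\|_\infty\le h$,
$$\sum_{\lambda\ne0}|\partial_1^j\partial_2^lG(w-\lambda)|\le4\big[(p_j+3.53^jt_h)(p_l+3.53^lt_h)-p_jp_l\big].$$
This gives the following upper bounds, symmetric in $j$ and $l$.

| $(j,l)$ | $(0,0)$ | $(1,0)$ | $(2,0)$ | $(1,1)$ | $(3,0)$ | $(2,1)$ |
|---|---|---|---|---|---|---|
| $h=0$ | 0.023 | 0.052 | 0.153 | 0.081 | | |
| $h=0.6$ | | | 0.314 | 0.166 | 1.073 | 0.377 |

**Interpolation.** Seek
$$Q(w)=\sum_\lambda\big(\alpha_\lambda G(w-\lambda)+\beta_\lambda\cdot\nabla G(w-\lambda)\big),$$
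and let $R_\lambda$ be this sum without the $\lambda$ term. The conditions $Q=u$ and $\nabla Q=0$ on $\Lambda$ read
$$\alpha_\lambda=u(\lambda)-R_\lambda(\lambda),\qquad\beta_\lambda=\nabla R_\lambda(\lambda)/\kappa .$$
If all $|\alpha_\lambda|\le1.032$ and $\|\beta_\lambda\|_\infty\le0.072$, the first row of the table gives
$$|R_\lambda(\lambda)|\le1.032(0.023)+0.072(0.104)<0.032,$$
$$|\partial_iR_\lambda(\lambda)|\le1.032(0.052)+0.072(0.234)<0.072(0.98).$$
By Brouwer's fixed point theorem, there is a solution satisfying these bounds.

**Near $\Lambda$.** Translate so that $0\in\Lambda$ and $\|w\|_\infty\le0.6$. With $R=R_0$,
$$Q(w)=u(0)G(w)+R(0)(1-G(w))+\beta_0\cdot(\nabla G(w)+\kappa w)+\big[R(w)-R(0)-\nabla R(0)\cdot w\big].$$
We use three estimates.

* Since $|w|^2\le0.72$, we have $G(w)\geq0$ and $1-G(w)\ge1-e^{-0.49|w|^2}\ge0.41|w|^2$.
* By (17), $|\partial_iG(w)+\kappa w_i|\le|w_i||w|^2/2$. So the third term is at most $0.0432|w|^2$ in modulus.
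* By the second row of the table, the modulus of the bracket is at most $\frac12\big(1.032(0.480)+0.072(2.204)\big)|w|^2\le0.328|w|^2$.

Therefore
$$|Q(w)|\le1-\big(0.968\cdot0.41-0.0432-0.328\big)|w|^2\le1 .$$

**Away from $\Lambda$.** Let $E(t)=\sup_{|t'|\ge t}\big(|k(t')|+0.07|k'(t')|\big)$. The kernel estimates, together with $k(1)=3/5$ and $k(2)=3/35$, give:

| $t$ | 0 | 0.6 | 1 | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|---|---|---|
| $E(t)\le$ | 1.003 | 0.881 | 0.67 | 0.403 | 0.156 | 0.03 | 0.013 |

Also $\sum_{n\ge1}E(4n)\le1.28\,t_0\le0.00361$. The $\lambda$ term of $Q(w)$ has modulus at most
$$1.032\,E(|w_1-\lambda_1|)\,E(|w_2-\lambda_2|).$$

Let $d_0=\operatorname{dist}(w,\Lambda)\ge0.6$, and center the tiling at $w$. The points outside $w+(-4,4)^2$ contribute at most $1.032\cdot0.03$. At most four points lie inside. Apart from a nearest one, they are at distance at least $\max(d_0,4-d_0)$ from $w$. Hence
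$$|Q(w)|\le1.032\Big(1.003\big[E(d_0)+3E(\max(d_0,4-d_0))\big]+0.03\Big).$$
On the ranges $[0.6,1]$, $[1,1.5]$ and $[1.5,\infty)$ of $d_0$, the square bracket is at most $0.92$, $0.76$ and $0.871$ respectively. So $|Q(w)|<0.99$. ∎
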